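# Power-saving small values of generic ternary diagonal forms at primes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fix $\alpha>0$. We prove that for almost all $\beta>0$ and all large $N$ there are primes $p_i\asymp N$ with $|p_1^2-\alpha p_2^2-\beta p_3^2|<N^{-1/3+\varepsilon}$. Ghosh and Kumaraswamy had obtained $(\log N)^{-A}$. We prove the corresponding result in every degree. In the quadratic case we also reach $N^{-4/9+\varepsilon}$, for infinitely many $N$ with three primes, and for all large $N$ when the last variable is a product of two primes. This goes beyond the exponent $2/5$ known for unrestricted integers. All results are unconditional.

## 1. Introduction

Fix an integer $k\ge2$ and a real number $\alpha>0$. We study
$$|x_1^k-\alpha x_2^k-\beta x_3^k|<N^{k-2-\tau},\qquad cN\le x_1,x_2,x_3\le N, \tag{1}$$
for almost all $\beta>0$, where $c=c(k,\alpha,\beta)>0$ is a small constant. One expects solutions for every $\tau<1$.

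### Previous results

*Integer variables.* For $k=2$, Bourgain [B] obtained every $\tau<2/5$. He takes the opposite sign of $\alpha$; the present sign is covered by [GK, Theorem 1.2]. Schindler [S] obtained $\tau<2/5$ for $k\ge3$. Both reach $\tau<1$ under the Lindelöf hypothesis. The exponent $2/5$ is still the one recorded in the survey [DG], and I know of no improvement.

*Prime variables.* For $k=2$, Ghosh and Kumaraswamy [GK, Theorem 1.1] solved (1) in primes with $(\log N)^{-A}$ in place of $N^{-\tau}$. They left the case $k\ge3$ open.

*Zero-free half-planes.* If $\zeta(s)\ne0$ for $\Re s>\theta$, the argument of [GK] gives $\tau<2(1-\theta)$. The recent preprint [O] gives $\theta=7/8$, and [L] refines this to $0.87495\ldots$. These would yield $\tau<1/4$ and $\tau<0.25008\ldots$ respectively.

### New results

**Theorem 1.** *Let $k\ge2$, $\alpha>0$ and $0<\tau<1/3$. For almost all $\beta>0$, (1) has a solution in primes for every sufficiently large $N$.*

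The argument of [GK] would need $\theta=5/6$ to match this. Our proof uses no zero-free half-plane.

Put $\tau_2=4/9$, and $\tau_k=2/5$ for $k\ge3$.

**Theorem 2.** *Let $k\ge2$, $\alpha>0$ and $0<\tau<\tau_k$. For almost all $\beta>0$ the following hold.*

*(a) For arbitrarily large $N$, (1) has a solution in primes.*

*(b) For every sufficiently large $N$, (1) has a solution with $x_1,x_2$ prime and $x_3$ a product of two primes.*

For $k=2$, part (b) raises the exponent for integer variables from $2/5$ to $4/9$.

### Method

We start from the Fourier reduction of [BBRR] and [B]. It leads to the mean square of a product of a sum over $(x_1,x_2)$ and a Dirichlet polynomial in $x_3$.

For Theorem 1 we prove a large values estimate for the two-variable sum with arbitrary bounded coefficients. It uses the Halász–Montgomery method and Huxley's subdivision [Hu].

For Theorem 2 we prove a fourth moment estimate for the smooth two-variable sum, by controlling its mean square on short intervals. This is in the spirit of Heath-Brown's work on the twelfth moment of $\zeta$ [HB]. A sieve majorant then transfers the bound to primes.

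## 2. Notation and quoted results

Let
$$F(x)=x_1^k-\alpha x_2^k,\qquad \mathcal C=\{x\in\mathbb R^2:x_1>\alpha^{1/k}x_2>0\},\qquad \lambda=\tfrac1k\log F .$$
The cone $\mathcal C$ is convex, and $\lambda(Nx)=\lambda(x)+\log N$. We use the sup norm on $\mathbb R^2$ and write $e(\theta)=e^{2\pi i\theta}$. The parameter $N$ is large, and "negligible" means $O(N^{-C})$ for every $C$. Implied constants may depend on $k,\alpha,\tau,\varepsilon$ and on fixed weights and compact sets.

We consider sums
$$A(t)=N^{-2}\sum_{x\in\mathbb Z^2}a_xe^{it\lambda(x/N)},\qquad B(t)=M^{-1}\sum_{n\asymp M}b_n(n/M)^{-it},$$
where $a_x=0$ unless $x/N$ lies in a fixed compact subset of $\mathcal C$. For a fixed nonnegative $w\in C_c^\infty(\mathcal C)$ and $\xi\in\mathbb R^2$, let $Z(t;\xi)$ be the sum $A(t)$ with $a_x=w(x/N)e(\xi\cdot x)$.

The Fejér kernel and its Fourier transform give, for real $\mu_j$, the standard inequalities
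$$\int_{-T}^T\Big|\sum_jc_je^{it\mu_j}\Big|^2dt\ \ll\ T\sum_{|\mu_j-\mu_l|\le1/T}|c_jc_l|\ \ll\ \int_{-T}^T\Big|\sum_j|c_j|e^{it\mu_j}\Big|^2dt. \tag{2}$$

We use the following known results.

**Robert–Sargos** [RS, Theorem 2]. The number of integer quadruples $n_i\in(M,2M]$ with $|n_1^k+n_2^k-n_3^k-n_4^k|\le\delta M^k$ is $O(M^{2+\varepsilon}+\delta M^{4+\varepsilon})$.

**Jutila** [J, (1.4)]; see also [B, (3.3)]. Let $|c_n|\le1$ and let $\ell\ge1$ be a fixed integer. The number of $1$-separated points $t\in[-T,T]$ with $|\sum_{L<n\le2L}c_nn^{it}|\ge LV$ is
$$\ll (LT)^\varepsilon\big(V^{-2}+TL^{-2}V^{-6+2/\ell}+TL^{-2\ell}V^{-8\ell}\big).$$

**Vinogradov–Korobov.** For fixed nonnegative $v\in C_c^\infty(0,\infty)$ put
$$P_M(t)=M^{-1}\sum_pv(p/M)(\log p)(p/M)^{-it},\qquad P_\infty(t)=\int v(y)y^{-it}\,dy .$$
The zero-free region [IK, Theorem 8.29] and the usual contour shift give, for every fixed $C$,
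$$P_M(t)=P_\infty(t)+O\big((\log M)^{-C}\big)\qquad(|t|\le M^C). \tag{3}$$
Note that $P_\infty$ is a Schwartz function.

**Van der Corput** [T2, Theorems 5.9 and 5.11]. Let $I$ be an interval of length $O(X)$, with $X\ge 1$. Then $\sum_{n\in I}e^{i\varphi(n)}$ is $O(X\mu^{1/2}+\mu^{-1/2})$ if $|\varphi''|\asymp\mu$, and $O(X\mu^{1/6}+X^{1/2}\mu^{-1/6})$ if $|\varphi'''|\asymp\mu$. Smooth weights may be inserted by partial summation.

**Lemma 3.** *Suppose $a_x,b_n\ll1$ and $T\ge1$. Then*
$$\int_{-T}^T|A(t)|^2dt\ll N^\varepsilon(1+T/N^2), \tag{4}$$
$$\int_{|t|\le M^{22/9},\ |B(t)|\ge M^{-2/9}}|B(t)|^4dt\ll M^\varepsilon. \tag{5}$$

*Proof.* Let $S(\theta)=\sum_{n\asymp N}e^{i\theta(n/N)^k}$. The condition $|\lambda(x)-\lambda(x')|\le1/T$ implies $F(x/N)-F(x'/N)\ll1/T$. Using both halves of (2), we get
$$\int_{-T}^T|A|^2\ll N^{-4}\int_{-T}^T|S(\theta)S(\alpha\theta)|^2d\theta .$$
Apply Cauchy–Schwarz and split $S$ into $O(1)$ dyadic pieces. By (2) and Robert–Sargos, each resulting fourth moment is $O(N^{\varepsilon}(TN^2+N^4))$. This proves (4).

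For (5), apply Jutila's theorem with $\ell=4$ to the $O(1)$ dyadic pieces of $B^2$, using the divisor bound. A set of measure $R$ contains at least $R/2$ points that are $1$-separated. So, with $T=M^{22/9}$,
$$\operatorname{meas}\{|t|\le T:|B(t)|\ge V\}\ll M^\varepsilon V^{-4}\big(1+TM^{-4}V^{-7}+TM^{-16}V^{-60}\big).$$
For $V\ge M^{-2/9}$ the bracket is at most $3$. Now sum over dyadic $V$. ∎

## 3. A pointwise bound

For $\xi=0$ and $|t|>N^2$, the bound (8) below is [S, Lemma 4.3], which follows Titchmarsh [T1]. We need smaller $t$ and additive twists, so we give a proof.

**Lemma 4.** *For $|t|\le N^{1/2}$,*
$$Z(t;0)\ll(1+|t|)^{-2}, \tag{6}$$
$$Z(t;\xi)\ll N^{-10}\quad\text{if }\operatorname{dist}(\xi,\mathbb Z^2)\ge N^{-1/4}. \tag{7}$$
*For $N^{1/2}\le|t|\le N^{5/2}$, uniformly in $\xi$,*
$$Z(t;\xi)\ll N^\varepsilon\big(N^{-1/3}+|t|^{1/3}N^{-1}\big). \tag{8}$$

*Proof.* Poisson summation gives
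$$Z(t;\xi)=\sum_{m\in\mathbb Z^2}\int w(y)e^{it\lambda(y)}e\big(N(\xi-m)\cdot y\big)\,dy.$$
Since $\nabla\lambda\neq0$, integration by parts gives (6) and (7).

For (8) we may take $t>0$. We use two standard tools.

**(D)** If $f$ is supported in a square of side $O(X)$ and $1\le H\le X$, then
$$\Big|X^{-2}\sum_xf(x)\Big|^2\ll H^{-2}\sum_{|h|\le H}\Big|X^{-2}\sum_xf(x+h)\overline{f(x)}\Big|.$$

**(P)** Let $\omega$ be a bump at scale $X$, meaning that its support has diameter $O(X)$ and $\partial^j\omega\ll X^{-|j|}$. Suppose that on its support $\mu\ll|\nabla\varphi|\le1$, and $\partial^j\varphi\ll\mu X^{1-|j|}$ for $|j|\ge2$. Then Poisson summation and integration by parts give $X^{-2}\sum_x\omega(x)e^{i\varphi(x)}\ll_C(\mu X)^{-C}$.

*The geometry of $\lambda$.* For $y\in\mathcal C$ put $y'=(\alpha y_2^{k-1},y_1^{k-1})$. Then $\nabla F(y)\cdot y'=0$ and
$$\nabla^2F(y)(y',y')=-k(k-1)\alpha(y_1y_2)^{k-2}F(y)<0.$$
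Hence $\lambda(y+by')=\lambda(y)-c_2b^2+c_3b^3+O(b^4)$ with $c_2>0$. By homogeneity,
$$\lambda(y+ay+by')=\log(1+a)+\lambda\Big(y+\frac{b}{1+a}y'\Big).$$
The quadratic and cubic Taylor terms of this function are
$$-\tfrac12a^2-c_2b^2\qquad\text{and}\qquad \tfrac13a^3+2c_2ab^2+c_3b^3.$$
So $\nabla^2\lambda$ is negative definite. The Hessian of the cubic term is
$$\begin{pmatrix}2a&4c_2b\\4c_2b&4c_2a+6c_3b\end{pmatrix}.$$
Its determinant $8c_2a^2+12c_3ab-16c_2^2b^2$ has positive discriminant. Therefore the symmetric matrix $\Phi_h=\nabla^3\lambda(y)(h,\cdot,\cdot)$ satisfies
$$\|\Phi_h\|\asymp|h|,\qquad \det\Phi_h=l_1(h)l_2(h),$$
where $l_1,l_2$ are independent real linear forms. All this is uniform for $y$ in compact subsets of $\mathcal C$.

Write $\varphi_h(x)=t(\lambda(x+h)-\lambda(x))$. After one use of (D), the twist by $\xi$ becomes a constant of modulus one. Let $c_0>0$ be a small constant.

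*The range $N^{1/2}\le t\le N^{5/3}$.* Use (D) with $X=N$ and $H=c_0\min(N,N^2/t)$. Since $\nabla^2\lambda$ is definite, $|\nabla\varphi_h|\asymp t|h|/N^2$. By (P), the terms with $|h|>N^{1+\varepsilon}/t$ are negligible. Hence
$$Z\ll H^{-1}(1+N^{1+\varepsilon}/t)\ll N^\varepsilon(t^{-1}+tN^{-2})\ll N^{-1/3+\varepsilon}.$$

*The range $N^{5/3}\le t\le N^{5/2}$.* Put
$$L=N^3/t,\qquad X=\min(N,L)^{2/3},\qquad H=c_0L/X.$$
Then $X^{1/2}\ll H\le X$ and $X/N\le X^{-1/2}$. Split the weight smoothly into $O(N^2/X^2)$ bumps at scale $X$. Fix one, centred at $Ny$, and let $S$ be the corresponding sum normalised by $X^{-2}$. It suffices to prove $|S|^2\ll N^\varepsilon/X$.

By (D), $|S|^2\ll H^{-2}\sum_{|h|\le H}|S_h|$, where $S_h$ is a normalised sum with phase $\varphi_h$. Within distance $O(X)$ of $Ny$,
$$\nabla^2\varphi_h=L^{-1}\big(\Phi_h+O(|h|X^{-1/2})\big).$$
For $h\neq0$, the second derivative in one of the directions $(1,0)$, $(0,1)$, $(1,1)$ therefore has size $\asymp|h|/L$. Van der Corput's estimate gives
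$$S_h\ll X^{-1/2}(H/|h|)^{1/2}. \tag{9}$$

Let $C_0$ be a large constant. The $h$ with $\min_i|l_i(h)|\le C_0HX^{-1/2}$ lie in two strips of width $\asymp HX^{-1/2}\gg1$. By (9), their contribution to $|S|^2$ is
$$\ll H^{-2}\big(1+HX^{-1/2}\cdot HX^{-1/2}\big)\ll X^{-1}.$$

For every other $h$ we have $|\Phi_hd|\gg C_0|h||d|X^{-1/2}$ for all $d$. Apply (D) to $S_h$, with shifts $|d|\le X$. The phase $\varphi_h(x+d)-\varphi_h(x)$ has gradient of size $\asymp\mu:=|\Phi_hd|/L\ll c_0$. Its derivatives of order $j\ge2$ are
$$\ll|h||d|L^{-1}N^{1-j}\ll\mu X^{1-j}.$$
By (P), only those $d$ with $|\Phi_hd|\le N^\varepsilon H$ matter. Since $\|\Phi_h\|\ll H$, comparison of areas shows that there are $O(N^{2\varepsilon}H^2/|\det\Phi_h|)$ of them. Thus
$$S_h\ll N^\varepsilon HX^{-1}|l_1(h)l_2(h)|^{-1/2}.$$
The sum of $|l_1(h)l_2(h)|^{-1/2}$ over these $h$ is $O(H)$. So they contribute $O(N^\varepsilon/X)$ to $|S|^2$. ∎

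## 4. A mean value estimate with arbitrary coefficients

**Lemma 5.** *Let $|a_x|\le1$, $T\le N^{7/3}$ and $U\ge N^{-1/6+\varepsilon}$. Then*
$$\operatorname{meas}\{|t|\le T:|A(t)|\ge U\}\ll U^{-2}\big(1+TN^{-3+\varepsilon}U^{-6}\big).$$

*Proof.* Choose $w$ so that $w(x/N)\ge1$ whenever $a_x\neq0$. Let $t_1,\dots,t_R$ be $1$-separated points of the set, lying in an interval of length $T_0=N^{3-\varepsilon}U^6$. Choose $|\gamma_r|=1$ with $\gamma_rA(t_r)=|A(t_r)|$. By Cauchy–Schwarz, (6) and (8),
$$\begin{aligned}(RU)^2&\ll N^{-2}\sum_xw(x/N)\Big|\sum_r\gamma_re^{it_r\lambda(x/N)}\Big|^2\le\sum_{r,s}|Z(t_r-t_s;0)|\\&\ll R+R^2N^{\varepsilon/4}\big(N^{-1/3}+T_0^{1/3}N^{-1}\big)\ll R+R^2U^2N^{-\varepsilon/12}.\end{aligned}$$
Hence $R\ll U^{-2}$. Now cover $[-T,T]$ by $O(1+T/T_0)$ such intervals. ∎

The first term $U^{-2}$ carries no factor $N^\varepsilon$. This is why the small saving in (3) will suffice.

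**Proposition 6.** *Let $0<\tau<1/3$ and $\eta=(1-3\tau)/30$. Let $M=N$ and $|a_x|,|b_n|\le1$. For $0<\delta\le1$,*
$$\int_{|t|\le N^{2+\tau},\ |B(t)|\le\delta}|A(t)B(t)|^2dt\ll(\delta^2+N^{-\eta})(\log N)^2 .$$

*Proof.* By (4), the set where $|B|\le N^{-\tau/2-\eta}$ contributes $O(N^{-\eta})$.

On the remaining set (5) applies, since $\tau/2+\eta<2/9$. So the part of it where $|A|\le N^{-\eta}|B|$ contributes at most $N^{-2\eta}\int|B|^4\ll N^{-\eta}$.

Split what is left into $O(\log^2N)$ sets on which $U\le|A|<2U$ and $V\le|B|<2V$, with
$$N^{-\tau/2-\eta}\le V\le\delta,\qquad U\ge N^{-\eta}V\ge N^{-1/6+\eta}.$$
By Lemma 5 with $\varepsilon=\eta$, each set contributes
$$\ll V^2+N^{\tau-1+\eta}V^2U^{-6}\le\delta^2+N^{\tau-1+7\eta}V^{-4}\le\delta^2+N^{3\tau-1+11\eta}.$$
The last term equals $N^{-19\eta}$. ∎

## 5. Proof of Theorem 1

Write $\beta=e^{ks}$. It suffices to treat almost all $s$ in a fixed compact interval $J$. Put
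$$\mathcal A(t)=N^{-2}\sum_{p=(p_1,p_2)}w(p/N)(\log p_1)(\log p_2)e^{it\lambda(p/N)},\qquad \mathcal A_\infty(t)=\int w(y)e^{it\lambda(y)}dy.$$
Then $\mathcal A(t)P_N(t)=\widehat{\mu_N}(t):=\int e^{its}d\mu_N(s)$. Here $\mu_N$ is a positive measure of mass $O(1)$, supported on the points $\lambda(p_1,p_2)-\log p_3$ with primes $p_i\asymp N$. Similarly $\mathcal A_\infty P_\infty=\widehat\sigma$, where
$$\sigma(s)=\int w(y)\,v(e^{\lambda(y)-s})\,e^{\lambda(y)-s}\,dy$$
is smooth and compactly supported. Choose $w$ and $v$ so that $\sigma>0$ on $J$ and $v(1)>0$.

Fix $\tau<\tau'<\tau''<1/3$, and put $Y=N^{2+\tau'}$ and $T=N^{2+\tau''}$. Take a nonnegative $\phi\in C_c^\infty(-1,1)$ of integral $1$, and set
$$r_N(s)=\int Y\phi\big(Y(s-s')\big)\,d\mu_N(s').$$
If $r_N(s)>0$, there are primes $p_i\asymp N$ with $|\lambda(p_1,p_2)-\log p_3-s|\le1/Y$. For these primes,
$$|p_1^k-\alpha p_2^k-\beta p_3^k|\ll N^{k-2-\tau'}. \tag{10}$$

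We have $\widehat{r_N}(t)=\widehat{\mu_N}(t)\widehat\phi(t/Y)$. For $|t|\le\log N$, the prime number theorem and partial summation give
$$\widehat{r_N}(t)=\widehat\sigma(t)+O\big((\log N)^{-C}\big) \tag{11}$$
for every $C$. The range $|t|>T$ is negligible by the decay of $\widehat\phi$, and $\widehat\sigma$ is a Schwartz function. Plancherel's theorem therefore gives
$$\|r_N-\sigma\|_2^2\ll(\log N)^{-2}+\int_{\log N\le|t|\le T}|\widehat{\mu_N}(t)|^2dt. \tag{12}$$

On this range, (3) gives $P_N(t)\ll(\log N)^{-C}$ for every $C$. Divide $\mathcal A$ and $P_N$ by constant multiples of $\log^2N$ and $\log N$ respectively, so that their coefficients are at most $1$. Proposition 6, with $\tau''$ and $\delta=(\log N)^{-10}$, then shows that the integral in (12) is $O((\log N)^{-2})$. Since $\sigma\gg1$ on $J$,
$$\operatorname{meas}\{s\in J:r_N(s)=0\}\ll(\log N)^{-2}.$$

This is summable over $N=2^j$. By the Borel–Cantelli lemma, for almost all $s\in J$, (10) is soluble for all large $N=2^j$. For general $N$, use a power of $2$ that is comparable to $N$ and small enough that all $p_i\le N$. Since $\tau'>\tau$, we obtain (1). ∎

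## 6. A fourth moment estimate

**Proposition 7.** *Let $0<\tau<\tau_k$. There is $\eta>0$ such that, uniformly in $\xi$,*
$$\int_{N^{1/2}\le|t|\le N^{2+\tau}}|Z(t;\xi)|^4dt\ll N^{-\eta}.$$

*Proof.* By (8) and (4), the integral is $O(N^{\tau-2(1-\tau)/3+\varepsilon})$. This suffices when $\tau<2/5$.

So let $k=2$ and $2/5\le\tau<4/9$. The range $|t|\le N^{7/3}$ is covered by the bound just given. By conjugation and dyadic decomposition, it remains to treat $t\in[T,2T]$, where
$$T=\Theta N^2,\qquad N^{1/3}\le\Theta\le N^\tau.$$
Put
$$H=\lfloor N^{2/9}\rfloor,\qquad G=N/H,\qquad K=\Theta H\le N^{2/3},$$
and
$$Z_h(t)=N^{-2}\sum_xw\Big(\frac{x+h}N\Big)w\Big(\frac xN\Big)e^{it(\lambda(x+h)-\lambda(x))}.$$
In Steps 2–4 we construct a function $E\ge0$ on $[T/2,3T]$ such that, on this interval,
$$H^{-2}\sum_{|h|\le H}|Z_h(t)|\ll H^{-2}+E(t),\qquad \int_{T/2}^{3T}E(t)^2dt\ll\frac{TK^{1/2}\log N}{N^2}. \tag{13}$$

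**Step 1: (13) implies the proposition.** Fix a Schwartz function $\chi$ with $|\chi|\ge1$ on $[0,1]$ and with $\widehat\chi$ compactly supported. Cover $[T,2T]$ by consecutive intervals $I=[t_I,t_I+G]$. Put
$$\chi_I(t)=\chi\big((t-t_I)/G\big),\qquad m_I=\int|Z(t;\xi)\chi_I(t)|^2dt.$$
The Fourier transform of $Z\chi_I$ is supported in a fixed bounded interval, so $\sup_I|Z|^2\ll m_I$.

With $a_x=w(x/N)e(\xi\cdot x)$, write $Z=N^{-2}\sum_{y\in\mathbb Z^2}S_y$, where
$$S_y(t)=H^{-2}\sum_{x\in y+\{1,\dots,H\}^2}a_xe^{it\lambda(x/N)}.$$
The frequencies of $S_y\chi_I$ lie within $O(1/G)$ of $\lambda(y/N)$. Hence each $S_y\chi_I$ is orthogonal to all but $O(N^2/G)$ of the others. It follows that
$$m_I\ll\frac1G\int|\chi_I|^2\,N^{-2}\sum_y|S_y|^2\,dt\le\frac1G\int|\chi_I|^2\,H^{-2}\sum_{|h|\le H}|Z_h|\,dt.$$
The part of the integral outside $[T/2,3T]$ is negligible. So (13) gives
$$m_I\ll H^{-2}+e_I,\qquad e_I=G^{-1}\int_{T/2}^{3T}|\chi_I|^2E\,dt.$$
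By Cauchy–Schwarz, and since $T/G=NK$,
$$\sum_Ie_I^2\ll G^{-1}\int E^2\ll K^{3/2}N^{-1}\log N.$$

If $e_I\le H^{-2}$, then $\int_I|Z|^4\ll H^{-2}\int_I|Z|^2$. Otherwise $\int_I|Z|^4\ll m_I^2\ll e_I^2$. Summing over $I$ and using (4), we get
$$\int_T^{2T}|Z|^4\ll N^\varepsilon\Big(\frac{\Theta}{H^2}+\frac{K^{3/2}}N\Big)\ll N^\varepsilon\big(N^{\tau-4/9}+N^{\frac32(\tau-4/9)}\big).$$
This is a power saving. It remains to prove (13).

**Step 2: nearly isotropic shifts.** Use the coordinates
$$u=(x_1+\sqrt\alpha\,x_2,\ x_1-\sqrt\alpha\,x_2).$$
Then $\mathbb Z^2$ becomes a fixed lattice $\Gamma$, we have $u_i\asymp N$, and $\lambda=\frac12(\log u_1+\log u_2)$. Let $g=(g_1,g_2)$ be the image of $h$.

There are $O(H)$ shifts $h$ with $\min(|g_1|,|g_2|)\le1$. The third derivative of the phase of $Z_h$ with respect to $x_1$ is
$$t\sum_{i=1}^2\big((u_i+g_i)^{-3}-u_i^{-3}\big).$$
For all but $O(1)$ of these shifts one term dominates, and the derivative has size $\asymp\mu:=\Theta|h|/N^2$. Since $N^{-5/3}\le\mu\le N^{-4/3}$, van der Corput's estimate gives
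$$Z_h\ll\mu^{1/6}+N^{-1/2}\mu^{-1/6}\ll N^{-2/9}.$$
For the $O(1)$ exceptions we use $Z_h\ll1$. In total these shifts contribute $O(H^{-2})$ to the sum in (13).

**Step 3: Poisson summation for the other shifts.** Suppose $|g_1|,|g_2|>1$. Put
$$s_i=\operatorname{sgn}g_i,\qquad K_i=\Theta|g_i|/2,\qquad t=\rho^2T,\qquad Q=N^{1/9}.$$
Then $\rho\asymp1$ and $N^{1/3}\ll K_i\ll K$. After relabelling we may assume $K_2\le K_1$.

In the variable $y=(u+g/2)/N$, the phase of $Z_h$ is
$$\frac t2\sum_i\log\frac{Ny_i+g_i/2}{Ny_i-g_i/2}=N\rho^2\sum_i\frac{s_iK_i}{y_i}+tR(y).$$
The function $R$ and all its derivatives are $O(H^3/N^3)$, and $TH^3/N^3\le Q$. We absorb $e^{itR(y)}$ into the weight. The resulting amplitude $W(\rho,y)$ is supported, in $y$, in a fixed compact subset of $(0,\infty)^2$. Its derivatives of order $j$ in $(\rho,y)$ are $O(Q^j)$.

Poisson summation over $\Gamma+g/2$ gives
$$Z_h(t)=\sum_{m\in\Gamma'}\gamma_m\int W(\rho,y)\exp\Big(iN\sum_{l=1}^2s_l\Big(\frac{\rho^2K_l}{y_l}+m_ly_l\Big)\Big)dy.$$
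Here $\Gamma'$ is one of the four coordinate reflections of $2\pi\Gamma^*$, where $\Gamma^*$ is the dual lattice. The coefficients $\gamma_m\ll1$ do not depend on $t$.

Let $\mathcal B=\prod_i[K_i/C_1,\,C_1K_i]$, with $C_1$ a large constant. If $m_i$ lies outside the $i$-th interval, each integration by parts in $y_i$ gains a factor $Q/(N(K_i+|m_i|))$. So the terms with $m\notin\mathcal B$ are negligible in total.

For $m\in\mathcal B$, the phase in $y_i$ is $s_i\Lambda\varphi(y_i)$, with $\Lambda=NK_i$ and $\varphi(y)=\rho^2/y+(m_i/K_i)y$. These functions $\varphi$ form a compact family. Each has a single nondegenerate critical point $y^*=\rho\sqrt{K_i/m_i}$. Stationary phase [Hö, Theorem 7.7.5] gives, for $f$ supported in a fixed compact subset of $(0,\infty)$,
$$\int fe^{\pm i\Lambda\varphi}=\sqrt{\frac{2\pi}{\Lambda\varphi''(y^*)}}\;e^{\pm i(\Lambda\varphi(y^*)+\pi/4)}f(y^*)+O\big(\Lambda^{-3/2}\|f\|_{C^4}\big).$$
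Apply this in $y_1$, and then in $y_2$ to the main term. There are $O(K_1K_2)$ points $m$, so the total error is
$$\ll K_1K_2Q^4\big((NK_1)^{-3/2}+(NK_1)^{-1/2}(NK_2)^{-3/2}\big)\ll Q^4K^{1/2}N^{-3/2}\le N^{-13/18}.$$
Thus $Z_h=Z_h^*+O(H^{-2})$, where
$$Z_h^*(t)=\frac1{N\sqrt{K_1K_2}}\sum_{m\in\Gamma'\cap\mathcal B}c_m(\rho)e^{2iN\rho\psi(m)},\qquad \psi(m)=s_1\sqrt{K_1m_1}+s_2\sqrt{K_2m_2},$$
with $c_m\ll1$ and $c_m'\ll Q$.

Define $E=H^{-2}\sum_h|Z_h^*|$, summed over the shifts of this step. This gives the first half of (13). By Minkowski's inequality, the second half follows from
$$\int_{T/2}^{3T}|Z_h^*(t)|^2dt\ll TK_2^{1/2}N^{-2}\log N. \tag{14}$$

**Step 4: proof of (14).** Put $D=K_2^{1/2}$. Let $n_j$ be the number of $m\in\Gamma'\cap\mathcal B$ with $j\le D\psi(m)<j+1$.

Expand the square in (14) and integrate by parts once in $\rho$. Since $QD\ll N$, a pair $m,m'$ contributes
$$\ll \frac{T}{N^2K_1K_2}\cdot\frac1{1+D|\psi(m)-\psi(m')|}.$$
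Now $\sum_{j,l}n_jn_l/(1+|j-l|)\ll\log N\sum_jn_j^2$. So it suffices to prove
$$\sum_jn_j^2\ll DK_1K_2. \tag{15}$$

Within distance $O(D)$ of $\mathcal B$ we have $|\partial_i\psi|\asymp1$ and $|\partial_i^2\psi|\asymp1/K_i$. Tile the plane by squares of side $D$. The rectangle $\mathcal B$ has height $\asymp D^2$, so it meets $O(D)$ rows of squares. In each row, the set $\{m\in\mathcal B:j\le D\psi(m)<j+1\}$ meets $O(1)$ squares. Cauchy–Schwarz therefore gives
$$\sum_jn_j^2\ll D\sum_{d\in\Gamma',\ |d|\le D}\mathcal N(d),$$
where $\mathcal N(d)$ counts the $m$ with $m,m+d\in\Gamma'\cap\mathcal B$ and $|\psi(m+d)-\psi(m)|\le1/D$.

Clearly $\mathcal N(0)\ll K_1K_2$. Suppose $d\ne0$ and $\mathcal N(d)>0$. Then $|d|\gg1$, and the mean value theorem gives $|d_1|\ll|d_2|+1/D$. Since $D$ is large, $|d_2|\asymp|d|$. The function $\psi_d(m)=\psi(m+d)-\psi(m)$ therefore satisfies
$$|\nabla\psi_d|\ll|d|/K_2\le1/D,\qquad |\partial_2\psi_d|\asymp|d|/K_2 .$$

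By the first estimate, the unit squares centred at the counted points lie in the set where $\psi_d\ll1/D$. These squares have bounded overlap. By the second estimate, the part of that set within distance $1$ of $\mathcal B$ has area $O(K_1D/|d|)$. Hence
$$\sum_{0<|d|\le D}\mathcal N(d)\ll K_1D\sum_{0<|d|\le D}|d|^{-1}\ll K_1D^2=K_1K_2.$$
This proves (15), and with it the proposition. ∎

## 7. Proof of Theorem 2

Let $\mathcal A$ be the sum over primes from Section 5.

**Proposition 8.** *Let $0<\tau<\tau_k$. There is $\kappa\in(0,1)$ such that, for $N^{1-\kappa}\le M\le N$,*
$$\int_{|t|\le N^{2+\tau}}|\mathcal A(t)P_M(t)|^2dt\ll1.$$

*Proof.* Put $T=N^{2+\tau}$. Since $\tau<4/9$, we can choose $\kappa>0$ so small that
$$T\le M^{22/9}\qquad\text{and}\qquad M^{-4/9}\le N^{-\tau-\kappa}.$$
We claim that for some $\eta\in(0,1)$, uniformly in $\xi$,
$$\int_{N^{1/2}\le|t|\le T}|Z(t;\xi)P_M(t)|^2dt\ll N^{-\eta}. \tag{16}$$
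By (4), the set where $|P_M|\le M^{-2/9}\log N$ contributes $O(N^{-\kappa+\varepsilon})$. On the rest, $\int|P_M|^4\ll N^\varepsilon$ by (5). Cauchy–Schwarz and Proposition 7 then give a power saving there. This proves (16).

Let $z=N^{\eta/10}$, and take the Selberg sieve weights $(\theta_d)_{d\le z}$ [IK, Chapter 6]. They satisfy
$$\theta_1=1,\qquad |\theta_d|\le1,\qquad 0\le\sum_{d,d'}\frac{\theta_d\theta_{d'}}{[d,d']}\le\frac1{\log z}.$$
The function $\nu(n)=2\log N\,(\sum_{d\mid n}\theta_d)^2$ is nonnegative, and $\nu(p)\ge\log p$ for primes $p\asymp N$.

Detecting divisibility by additive characters, we can write $\nu(n)=\sum_\omega c_\omega e(\omega n)$. Here $\omega\in[0,1)$ runs over rationals of denominator at most $z^2$, and
$$c_0\ll1,\qquad \sum_\omega|c_\omega|\ll z^2\log N.$$

Let $\mathcal A^+$ be the sum $A(t)$ with $a_x=w(x/N)\nu(x_1)\nu(x_2)$. Then
$$\mathcal A^+(t)=\sum_{\xi_1,\xi_2}c_{\xi_1}c_{\xi_2}Z(t;\xi).$$
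For $|t|\le N^{1/2}$, (6) and (7) give $\mathcal A^+(t)\ll(1+|t|)^{-2}$. Also $P_M\ll1$ by Chebyshev's estimate. For larger $t$ we use (16) and Minkowski's inequality. Altogether,
$$\int_{-T}^T|\mathcal A^+P_M|^2\ll1+z^8(\log N)^4N^{-\eta}\ll1.$$

The coefficients of $\mathcal AP_M$ are nonnegative and at most those of $\mathcal A^+P_M$. The proposition now follows from (2). ∎

We keep the notation of Section 5, now with $\tau<\tau'<\tau''<\tau_k$. We apply Proposition 8 with $\tau''$. The derivations of (10), (11) and (12) are unchanged.

*Proof of Theorem 2(a).* By (12) and Proposition 8 with $M=N$, the functions $r_N$ are bounded in $L^2$. By (11), $\widehat{r_N}\to\widehat\sigma$ uniformly on compact sets. Hence $r_N\to\sigma$ weakly in $L^2$.

Let $E_m$ be the set of $s\in J$ such that $r_{2^j}(s)=0$ for all $j\ge m$. Then
$$\int_{E_m}\sigma=\lim_{j\to\infty}\int_{E_m}r_{2^j}=0.$$
Since $\sigma>0$ on $J$, each $E_m$ is null. So for almost all $s\in J$, (10) is soluble for infinitely many $N=2^j$. Multiplying $N$ by a constant gives (1). ∎

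*Proof of Theorem 2(b).* Let $M=N^{1-\kappa}$. Replace $\mu_N$ by the positive measure with Fourier transform $\mathcal A\,P_M\,P_{N/M}$. It is supported on the points $\lambda(p_1,p_2)-\log(p_3p_4)$, with $p_1,p_2,p_3p_4\asymp N$.

Replace $\sigma$ by the function with Fourier transform $\mathcal A_\infty P_\infty^2$. This is the convolution of the old $\sigma$ with $v(e^{-s})e^{-s}$, so it is still positive on $J$. Both (11) and (12) hold with the same proofs.

By (3), $P_{N/M}(t)\ll(\log N)^{-1}$ for $\log N\le|t|\le T$. Together with Proposition 8, this shows that the integral in (12) is $O((\log N)^{-2})$. The Borel–Cantelli argument of Section 5 now gives (1) for all large $N$, with $x_3=p_3p_4$. ∎
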